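\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
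\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Existence results without smallness for a model in magnetohydrodynamics with imposed pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the stationary magnetohydrodynamics (MHD) system in a bounded three-dimensional domain, with the total pressure and zero tangential traces prescribed on the boundary. Poirier and Seloula solved it in $W^{1,p}(\Om)$, $3/2<p<2$, for small data. We first remove the smallness of the forces and of the boundary pressure, and obtain strong solutions in $W^{2,r}(\Om)$ for $1<r\le 6/5$. We then cross the critical exponent $3/2$. For forces of order $-1$ with any integrability $q>1$, in particular for measures, and for a divergence and fluxes of any size, we construct infinitely many solutions in $W^{1,p}(\Om)\cap L^{2p}(\Om)$ for some $p>1$. The proof is a convex integration scheme built on small Stokes flows. It also gives nonzero compactly supported steady solutions of the unforced Navier--Stokes and MHD equations in $W^{1,p}(\R^3)\cap L^{2p}(\R^3)$.
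\end{abstract}

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded connected open set of class $\mathcal C^{1,1}$. Its boundary $\Gamma$ has outer unit normal $n$ and connected components $\Gamma_0,\dots,\Gamma_I$, the exterior one being $\Gamma_0$. We look for a velocity $u$, a magnetic field $b$, a total pressure $P$ and constants $\alpha=(\alpha_1,\dots,\alpha_I)$ such that, for $1\le i\le I$,
\begin{equation}\label{MHD}\tag{MHD}
\left\{\begin{aligned}
&-\Delta u+(\curl u)\times u+\nabla P-(\curl b)\times b=f,\qquad \dv u=h &&\text{in }\Om,\\
&\curl\curl b-\curl(u\times b)=g,\qquad \dv b=0&&\text{in }\Om,\\
&u\times n=0,\qquad b\times n=0&&\text{on }\Gamma,\\
&P=P_0\ \text{ on }\Gamma_0,\qquad P=P_0+\alpha_i\ \text{ on }\Gamma_i,\\
&\textstyle\int_{\Gamma_i}u\cdot n=\beta_i,\qquad \int_{\Gamma_i}b\cdot n=\gamma_i .
\end{aligned}\right.
\end{equation}
The data are $f,g,h,P_0$ and the fluxes $\beta,\gamma\in\R^I$.

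Poirier and Seloula \cite{PS} studied this problem with $\beta=\gamma=0$, using the linear theory of \cite{AS}. For $h=0$ they obtained solutions in $W^{1,p}$, $p\ge2$, and in $W^{2,r}$, $r\ge6/5$. For $3/2<p<2$ they obtained a solution in $W^{1,p}$ when $f,g,h$ and $P_0$ are all small \cite[Theorem 2.5]{PS}. This leaves open the case of large data for $p<2$, and the case $p\le 3/2$.

For the Navier--Stokes equations with Dirichlet conditions, large rough data are handled in \cite{MP,Kim,ARB} by splitting off a small rough part. We adapt that idea to \eqref{MHD} for $p>3/2$. It does not apply below the scaling-critical exponent $3/2$, where the nonlinear terms are no longer a perturbation. Even for a point force, the perturbative theory needs smallness; see \cite{PP}.

Below the critical exponent, steady solutions have been constructed by convex integration, in the line of \cite{DS,BV}. Luo \cite{Luo} treated the Navier--Stokes equations in dimension at least four. In dimension three, Cheskidov and Luo \cite{CL} obtained periodic $L^2$ solutions for smooth forces, with increments controlled in $W^{1,1}$. Recently Zhao \cite{Zhao} constructed compactly supported $L^2$ solutions of the unforced equations, using a logarithmic gain, and proved their density in $L^t$ for $t<2$. For the stationary MHD equations, Qu and Zhang \cite{QZ} obtained periodic solutions in Besov spaces of negative order, the nonlinear terms being defined as paraproducts as in \cite{CH}. Solutions with gradient bounds are known for the evolution equations \cite{NW}, but they are built from moving vortices. To our knowledge, no earlier construction of this kind gives steady three-dimensional solutions with $u\in L^{2+\varepsilon}$ or $\nabla u\in L^{1+\varepsilon}$.

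Our main result gives both properties, for the boundary value problem \eqref{MHD} with rough data of any size. From convex integration we borrow the iteration on an error stress and its decomposition along special matrices. The building blocks are different from those of the works above. We concentrate the error in small balls, and the linear Stokes flow produced in this way has a quadratic stress that cancels a fixed small fraction of the error. The picture behind this is a dilute suspension of force dipoles \cite{Bat}, at the critical size of \cite{CM}. The length scale decreases by a fixed ratio at each step and the error decays geometrically, which is what gives an exponent $p>1$.

Section 2 states the results and Section 3 collects the preliminaries. Sections 4 and 5 solve an auxiliary biharmonic system. The results on \eqref{MHD} are proved in Section 6.

\section{Main results}

We use the same notation for spaces of scalar, vector and matrix fields. For $1<p<\infty$, let $p'$ be the conjugate exponent and
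$$X_N^p=\{v\in W^{1,p}(\Om);\ v\times n=0\text{ on }\Gamma\}.$$
We write the quadratic terms by means of
\begin{equation}\label{defN}
N(z;v)=\int_\Om\Big(\tfrac12|z|^2\dv v-z\otimes z:\nabla v-(\dv z)\,z\cdot v\Big)+\frac12\int_\Gamma|z|^2\,v\cdot n .
\end{equation}
If $3/2<p\le2$, $z\in X_N^p$ and $v\in X_N^{p'}$, Green's formula gives $N(z;v)=\int_\Om((\curl z)\times z)\cdot v$. If $p<3/2$, then $X_N^{p'}\subset C(\overline\Om)$, and $N(z;\cdot)$ is continuous on $X_N^{p'}$ as soon as
\begin{equation}\label{integr}
z\in L^{2p}(\Om),\qquad z|_\Gamma\in L^2(\Gamma),\qquad (\dv z)\,z\in L^1(\Om).
\end{equation}
These conditions hold automatically when $p>3/2$.

\begin{definition}\label{def}
A weak solution of \eqref{MHD} in $W^{1,p}(\Om)$ is an element $(u,b,P,\alpha)$ of $X_N^p\times X_N^p\times L^p(\Om)\times\R^I$ such that $u$ and $b$ satisfy \eqref{integr},
\begin{equation}\label{constr}
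\dv u=h,\qquad \dv b=0,\qquad \int_{\Gamma_i}u\cdot n=\beta_i,\qquad\int_{\Gamma_i}b\cdot n=\gamma_i\quad(1\le i\le I),
\end{equation}
and, for all $v,\psi\in X_N^{p'}$,
\begin{align}
\int_\Om\curl u\cdot\curl v+\int_\Om(h-P)\dv v&+N(u;v)-N(b;v)\notag\\
&=\langle f,v\rangle+\langle h-P_0,v\cdot n\rangle_\Gamma-\sum_{i=1}^I\alpha_i\int_{\Gamma_i}v\cdot n,\label{weak1}\\
\int_\Om(\curl b-u\times b)\cdot\curl\psi&=\langle g,\psi\rangle.\label{weak2}
\end{align}
\end{definition}

Thus the equations hold in the sense of distributions, and \eqref{weak1} contains the boundary condition on $P$. For $g\in(X_N^{q'})'$ we impose the natural compatibility condition
\begin{equation}\label{compat}
\langle g,\nabla\varphi\rangle=0\quad\text{for every }\varphi\in W^{2,q'}(\Om)\text{ that is constant on each }\Gamma_i .
\end{equation}
For $3/2<p\le2$ and $\frac1r=\frac1p+\frac13$, the space $[H_0^{r',p'}(\curl,\Om)]'$ used in \cite{PS} consists of the functionals $v\mapsto\int_\Om (f_1\cdot v+f_2\cdot\curl v)$ with $f_1\in L^r(\Om)$ and $f_2\in L^p(\Om)$. On this space, \eqref{compat} with $q=p$ is equivalent to the two compatibility conditions of \cite{PS}.

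The first theorem removes the restriction on the size of $f$, $g$ and $P_0$ from the existence part of \cite[Theorem 2.5]{PS}.

\begin{theorem}[Weak solutions in $W^{1,p}(\Om)$ with $3/2<p\le2$]\label{thmA}
There is $\delta_0=\delta_0(\Om)>0$ with the following property. Let $3/2<p\le2$ and $\frac1r=\frac1p+\frac13$. Let
$$f,g\in[H_0^{r',p'}(\curl,\Om)]',\quad P_0\in W^{1-1/r,r}(\Gamma),\quad h\in W^{1,r}(\Om),\quad\beta,\gamma\in\R^I$$
satisfy \eqref{compat} with $q=p$, and $\norm h_{L^{3/2}}+|\beta|\le\delta_0$. Then \eqref{MHD} has a weak solution in $W^{1,p}(\Om)$ such that $P\in W^{1,r}(\Om)$ takes its boundary values in the sense of traces. If $D$ is the sum of the norms of the data, then
\begin{equation}\label{estA}
\norm u_{W^{1,p}}+\norm b_{W^{1,p}}+\norm P_{W^{1,r}}+|\alpha|\le C(\Om,p)\,(1+D)^{k},\qquad k=k(p).
\end{equation}
\end{theorem}

\begin{theorem}[Strong solutions in $W^{2,r}(\Om)$ with $1<r\le6/5$]\label{thmB}
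In Theorem \ref{thmA}, suppose also that $\Om$ is of class $\mathcal C^{2,1}$ and that $f,g\in L^r(\Om)$. Then $u,b\in W^{2,r}(\Om)$.
\end{theorem}

Together with \cite[Theorem 2.3]{PS}, this gives strong solutions for every $1<r<\infty$ when $h=0$ and $\beta=\gamma=0$. The next theorem is our main result. It contains no smallness assumption.

\begin{theorem}[Weak solutions for arbitrary data]\label{thmC}
For all $1<q<\infty$ and $s>2$ there is $p=p(q,s)$, with $1<p<\min(q,3/2)$, such that the following holds. Let
$$f,g\in(X_N^{q'})',\quad P_0\in W^{-1/q,q}(\Gamma),\quad h\in W^{1,1}(\Om)\cap L^s(\Om),\quad\beta,\gamma\in\R^I,$$
with $g$ satisfying \eqref{compat}. Then \eqref{MHD} has infinitely many weak solutions in $W^{1,p}(\Om)$. More precisely, for any $u_*,b_*\in X_N^2$ satisfying \eqref{constr} and any $\delta>0$, there is a weak solution such that
$$u-u_*,\ b-b_*\in W_0^{1,p}(\Om)\cap L^{2p}(\Om),\qquad\norm{(u-u_*,b-b_*)}_{L^1}\le\delta .$$
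If $g=0$ and $b_*=0$, one can take $b=0$.
\end{theorem}

For $q<3/2$, the data $f,g$ may be finite measures on $\overline\Om$, and $P_0$ a finite measure on $\Gamma$. The theorem applies to zero data, so the small-data uniqueness stated in \cite{PS} for $p>3/2$ fails for $p$ close to $1$. The same construction strengthens the existence results of \cite{CL,Zhao,QZ} for the unforced equations with the usual Laplacian.

\begin{corollary}\label{corD}
There is an absolute constant $p>1$ with the following properties.
\begin{enumerate}
\item[(i)] The unforced stationary Navier--Stokes equations in $\R^3$ have nonzero compactly supported distributional solutions $u\in W^{1,p}(\R^3)\cap L^{2p}(\R^3)$. So do the unforced stationary MHD equations, with $u\ne0$ and $b\ne0$ in this space.
\item[(ii)] For every $u_\Gamma\in H^{1/2}(\Gamma)$ with $\int_\Gamma u_\Gamma\cdot n=0$, the unforced stationary Navier--Stokes equations in $\Om$ have a distributional solution $u\in W^{1,p}(\Om)\cap L^{2p}(\Om)$ with trace $u_\Gamma$.
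\end{enumerate}
\end{corollary}

\begin{remark}\rm
The exponent $p$ given by the proof is close to $1$. We do not know whether one can take $p=q$ in Theorem \ref{thmC}, nor whether non-uniqueness persists for all $p<3/2$. Part (ii) allows arbitrary fluxes through the $\Gamma_i$, but it does not settle Leray's problem, which asks for a solution in $H^1(\Om)$.
\end{remark}

\section{Notations and preliminary results}

We write $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv M)_i=\partial_jM_{ij}$, and $B_\varrho$ is the ball of center $0$ and radius $\varrho$. Pairs of vector fields are denoted by $U=(u,b)$, $W=(w,d)$ and $\Phi=(v,\psi)$, and $\curl$ acts on each component. We set
$$V_N^p=\Big\{v\in X_N^p;\ \dv v=0,\ \int_{\Gamma_i}v\cdot n=0,\ 1\le i\le I\Big\},\qquad Z^p=V_N^p\times V_N^p,$$
and $a(U,\Phi)=\int_\Om\curl U\cdot\curl\Phi$. The following facts are due to Amrouche and Seloula \cite[Section 3, Corollary 4.2, Lemma 5.1, Corollary 5.3]{AS}.

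\begin{proposition}\label{linear}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] On $V_N^p$, the norms $\norm{\curl v}_{L^p}$ and $\norm v_{W^{1,p}}$ are equivalent. The map $U\mapsto a(U,\cdot)$ is an isomorphism from $Z^p$ onto $(Z^{p'})'$.
\item[(ii)] There are harmonic functions $q_1^N,\dots,q_I^N\in W^{2,p}(\Om)$, independent of $p$, that vanish on $\Gamma_0$, are constant on each $\Gamma_j$, and satisfy $\int_{\Gamma_j}\partial_nq_i^N=\delta_{ij}$ for $1\le j\le I$.
\item[(iii)] If $v,\dv v,\curl v\in L^p(\Om)$ and $v\cdot n=0$, then $v\in W^{1,p}(\Om)$. If $\Om$ is $\mathcal C^{2,1}$, $v\in X_N^p$ and $\dv v,\curl v\in W^{1,p}(\Om)$, then $v\in W^{2,p}(\Om)$.
\end{enumerate}
\end{proposition}

Given $h\in L^p(\Om)$ and $\beta\in\R^I$, let $\varphi\in W^{2,p}(\Om)\cap W_0^{1,p}(\Om)$ solve $\Delta\varphi=h$, and put
$$\cH(h,\beta)=\nabla\varphi+\sum_{i=1}^I\Big(\beta_i-\int_{\Gamma_i}\partial_n\varphi\Big)\nabla q_i^N .$$
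This field is curl free, with divergence $h$ and fluxes $\beta$. The map $\cH:L^p(\Om)\times\R^I\to X_N^p$ is linear and bounded. We also set
\begin{align*}
\cN(U;\Phi)&=N(u;v)-N(b;v)-\int_\Om(u\times b)\cdot\curl\psi,\\
\cL(\Phi)&=\langle f,v\rangle+\langle g,\psi\rangle+\langle h-P_0,v\cdot n\rangle_\Gamma .
\end{align*}

\begin{lemma}\label{reduce}
Let the data be as in Theorem \ref{thmA} or Theorem \ref{thmC}. Suppose that $u,b\in X_N^p$ satisfy \eqref{integr}, \eqref{constr} and
\begin{equation}\label{VF}
a(U,\Phi)+\cN(U;\Phi)=\cL(\Phi)\qquad\text{for all }\Phi\in Z^{p'} .
\end{equation}
Then there is $(P,\alpha)$ such that $(u,b,P,\alpha)$ is a weak solution in $W^{1,p}(\Om)$.
\end{lemma}

\begin{proof}
Every $v\in X_N^{p'}$ is the sum of $\cH(\dv v,(\int_{\Gamma_i}v\cdot n)_i)$ and an element of $V_N^{p'}$. By \eqref{compat}, both sides of \eqref{weak2} vanish on the range of $\cH$, so \eqref{weak2} holds. The functional
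$$\Lambda(v)=\int_\Om h\dv v+a(U,(v,0))+\cN(U;(v,0))-\cL((v,0))$$
is continuous on $X_N^{p'}$ and vanishes on $V_N^{p'}$. If $(P,-\alpha)\in L^p(\Om)\times\R^I$ represents $\Lambda\circ\cH$, then \eqref{weak1} holds.
\end{proof}

We now merge the two equations by means of the Els\"asser variables $U^\pm=u\pm b$. Let $Y$ be the eight-dimensional space of real trace-free $3\times3$ matrices, and let $M^\circ=M-\frac13(\tr M)\Id$. Define
$$\cQ(U)=(U^+\otimes U^-)^\circ,\qquad \cE\Phi=\nabla\Phi^++(\nabla\Phi^-)^T=(\nabla v+\nabla v^T)+(\nabla\psi-\nabla\psi^T).$$
The symmetric and skew parts of $U^+\otimes U^-$ are $u\otimes u-b\otimes b$ and $b\otimes u-u\otimes b$. Hence, for $U$ satisfying \eqref{constr} and solenoidal $\Phi$,
\begin{equation}\label{NQ}
\cN(U;\Phi)=-\frac12\int_\Om\cQ(U):\cE\Phi-\int_\Om h\,u\cdot v+\frac12\int_\Gamma(|u|^2-|b|^2)\,v\cdot n .
\end{equation}

\begin{lemma}\label{repr}
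For $1<q<\infty$ there is a bounded linear map $\cR:(Z^{q'})'\to L^q(\Om;Y)$ such that $\Lambda(\Phi)=\frac12\int_\Om\cR\Lambda:\cE\Phi$ for all $\Phi\in Z^{q'}$. If $\Lambda$ depends only on $v$, then $\cR\Lambda$ is symmetric.
\end{lemma}

\begin{proof}
Write $\Lambda=a((z_1,z_2),\cdot)$ with $(z_1,z_2)\in Z^q$. Since $z_1\times n=0$, the field $\curl z_1$ has mean zero. The Bogovskii operator \cite[Section III.3]{Galdi}, a bounded linear right inverse of the divergence from mean-zero $L^q$ functions to $W_0^{1,q}$, gives a matrix field $\Xi\in W_0^{1,q}(\Om)$ with $\dv\Xi=\curl z_1$. We have
$$\int_\Om\dv\Xi\cdot\curl v=\int_\Om\epsilon_{ikl}\,\partial_k\Xi_{ij}\,(\partial_jv_l+\partial_lv_j),$$
by integration by parts if $\Xi\in C_c^\infty(\Om)$, and by density in general. Now $\nabla v+\nabla v^T$ is the symmetric part of $\cE\Phi\in Y$, and $\curl\psi$ is a linear function of its skew part. This gives $\cR\Lambda$. If $\Lambda$ depends only on $v$, then $z_2=0$.
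\end{proof}

Finally, to a $Y$-valued field $\Theta$ we associate the solenoidal pair $W=\cP\Theta$ given by
$$W^+=(\Delta-\nabla\dv)\dv\Theta,\qquad W^-=(\Delta-\nabla\dv)\dv\Theta^T .$$
If $\Theta$ is symmetric, the magnetic component of $W$ is zero.

\begin{lemma}\label{potential}
If $\Theta\in W_0^{4,p}(\Om;Y)$, then $\cP\Theta\in W_0^{1,p}(\Om)$, and every solenoidal pair $\Phi\in W^{1,p'}(\Om)$ satisfies
$$a(\cP\Theta,\Phi)=\frac12\int_\Om\Delta^2\Theta:\cE\Phi .$$
\end{lemma}

\begin{proof}
By density we may take $\Theta\in C_c^\infty(\Om;Y)$. Gradients of test functions are orthogonal to $\Phi^\pm$, so
$$2a(W,\Phi)=-\int_\Om(\Delta W^+\cdot\Phi^++\Delta W^-\cdot\Phi^-)=-\int_\Om(\dv\Delta^2\Theta\cdot\Phi^++\dv\Delta^2\Theta^T\cdot\Phi^-).$$
One more integration by parts gives the result.
\end{proof}

\section{The auxiliary biharmonic system: local construction}\label{sec4}

In view of Lemma \ref{potential}, we shall solve a system of the form $\Delta^2\Theta=F+\cQ(\cP\Theta)+\text{linear terms}$, pointwise almost everywhere. In this section we reduce an error supported in one cube. All constants are absolute, and integrals are over $\R^3$ unless otherwise indicated.

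Let $\cG(x)=-|x|/(8\pi)$, so that $\Delta^2\cG$ is the Dirac mass at $0$. For a bounded compactly supported $S:\R^3\to Y$, put $\cT S=\cP(\cG*S)$. Since $\cP$ is homogeneous of order three,
\begin{equation}\label{kernel}
|\cT S(x)|\le C\int\frac{|S(y)|}{|x-y|^2}\,dy .
\end{equation}
We write $[S]_\sigma=\sigma^{-3}S(\cdot/\sigma)$. Then $\cT[S]_\sigma=\sigma^{-2}(\cT S)(\cdot/\sigma)$, and so, for $\tau>0$,
\begin{equation}\label{scaling}
\tau[S]_\sigma+\cQ\big(\cT(\tau[S]_\sigma)\big)=\tau\Big[S+\frac\tau\sigma\,\cQ(\cT S)\Big]_\sigma .
\end{equation}
We also fix $\rho=\one_{B_1}/|B_1|$.

\subsection{A profile that reduces the error}

For a unit vector $e$, let $E_e=e\otimes e-\frac13\Id$, and let $J_e$ be the matrix of $x\mapsto e\times x$. Consider the compact set
$$\cM=\{-12E_e;\ |e|=1\}\cup\{E_e+J_e;\ |e|=1\}\subset Y .$$
A symmetric matrix in $Y$ with eigenvalues $\lambda_i$ and orthonormal eigenvectors $e_i$ is equal to $\sum_i(\max_j\lambda_j-\lambda_i)(-E_{e_i})$. Moreover $J_e=(E_e+J_e)+(-E_e)$. So the nonnegative combinations of elements of $\cM$ fill $Y$, and $0$ is interior to the convex hull $\operatorname{co}\cM$. The gauge
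$$|M|_*=\inf\{\tau>0;\ M\in\tau\operatorname{co}\cM\}$$
is therefore subadditive, positively homogeneous and comparable to $|M|$. It need not be even. By Carath\'eodory's theorem, each point of $\operatorname{co}\cM$ is a convex combination of nine points of $\cM$, and one of the weights is at least $1/9$. Consequently,
\begin{equation}\label{cara}
\text{if }|\bar R|_*\le m,\text{ there is }M\in\cM\text{ such that }\big|\bar R-\tfrac m9M\big|_*\le\tfrac89m .
\end{equation}

\begin{lemma}\label{algebra}
There is $c_0>0$ such that, for $M\in\cM$ and $0\le\tau\le1/c_0$,
$$\Big|M+\tau\int\cQ(\cT(M\rho))\Big|_*\le1-\frac{c_0\tau}{21}.$$
\end{lemma}

\begin{proof}
Let $\omega=\xi/|\xi|$ and $\Pi=\Id-\omega\otimes\omega$. The Fourier transforms of $\cT(M\rho)^+$ and $\cT(M\rho)^-$ are $-i|\xi|^{-1}\hat\rho\,\Pi M\omega$ and $-i|\xi|^{-1}\hat\rho\,\Pi M^T\omega$. Since $\hat\rho$ is radial, Plancherel's formula gives
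$$\int\cQ(\cT(M\rho))=c_0T(M),\qquad T(M)=\langle\Pi M\omega\otimes\Pi M^T\omega\rangle^\circ,\qquad c_0=\frac1{(2\pi)^3}\int\frac{|\hat\rho|^2}{|\xi|^2}\,d\xi,$$
where $\langle\cdot\rangle$ is the average over the unit sphere. Let $M_s$ and $M_a$ be the symmetric and skew parts of $M$. As $\tr M=0$, the moments of the sphere give
\begin{gather*}
\langle\omega\otimes\omega\rangle=\tfrac13\Id,\qquad\langle(\omega\cdot M\omega)\,\omega\otimes\omega\rangle=\tfrac2{15}M_s,\\
\langle(\omega\cdot M\omega)^2\,\omega\otimes\omega\rangle=\tfrac1{105}\big(8M_s^2+2\tr(M_s^2)\Id\big).
\end{gather*}
Therefore
\begin{align*}
T(M)&=\big(\tfrac13M^2-\tfrac2{15}(MM_s+M_sM)+\tfrac8{105}M_s^2\big)^\circ\\
&=\big(\tfrac17M_s^2+\tfrac13M_a^2+\tfrac15(M_sM_a+M_aM_s)\big)^\circ .
\end{align*}
We have $(E_e^2)^\circ=\frac13E_e$, $(J_e^2)^\circ=E_e$ and $E_eJ_e=J_eE_e=-\frac13J_e$. If $M=-12E_e$, then $T(M)=-\frac47M$, and the claim follows. If $M=E_e+J_e$, then
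$$T(M)=\tfrac8{21}E_e-\tfrac2{15}J_e=-\tfrac2{15}M+\tfrac{18}{35}E_e .$$
In an orthonormal basis $(e,e',e'')$ we have $E_e=-E_{e'}-E_{e''}$, so $|E_e|_*\le\frac16$. The claim follows from $\frac2{15}-\frac3{35}=\frac1{21}$.
\end{proof}

Lemma \ref{algebra} gives a gain on the integral of the error. A second-order correction turns it into a gain on the integral of its gauge.

\begin{lemma}\label{profile}
There are $L\ge1$, $\varepsilon_0>0$ and $c_*\in(0,1/9)$ with the following property. For each $M\in\cM$ there is $S_M:\R^3\to Y$, vanishing outside $B_L$, such that
$$|S_M|\le C,\qquad\int S_M=M,\qquad\int\big|S_M+\varepsilon_0\cQ(\cT S_M)\big|_*\le1-9c_* .$$
\end{lemma}

\begin{proof}
Let $W=\cT(M\rho)$. By \eqref{kernel}, $|W|\le C(1+|x|)^{-2}$. Put
$$H=\cQ(W)\one_{B_L}-\rho\int_{B_L}\cQ(W),\qquad S_M=M\rho-\varepsilon_0H .$$
Then $\int S_M=M$ and $|\cT H|\le C_L(1+|x|)^{-2}$. Moreover,
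\begin{align*}
S_M+\varepsilon_0\cQ(\cT S_M)={}&\rho\Big(M+\varepsilon_0\int\cQ(W)\Big)+\varepsilon_0\Big(\cQ(W)\one_{B_L^c}-\rho\int_{B_L^c}\cQ(W)\Big)\\
&+\varepsilon_0\big(\cQ(W-\varepsilon_0\cT H)-\cQ(W)\big).
\end{align*}
For small $\varepsilon_0$, Lemma \ref{algebra} bounds the integral of the gauge by $1-c_0\varepsilon_0/21+C\varepsilon_0/L+C_L\varepsilon_0^2$. We choose first $L$ large and then $\varepsilon_0$ small.
\end{proof}

\subsection{The construction in one cube}

Let $K_0=[-\frac12,\frac12)^3$, and let $\eta>0$ be smaller than a suitable absolute constant. The gain of Lemma \ref{profile} requires concentrating a mass $m$ at a scale comparable to $m$. When $m$ is very small, this would produce fields that are too large. In that case we only concentrate the error at a fixed scale.

\begin{lemma}\label{cell}
Let $R:\R^3\to Y$ be measurable and zero outside $K_0$, with $|R|_*\le\eta^4$. Set $m=\int|R|_*$. There is $\Theta\in\bigcap_{1<p<\infty}W^{4,p}(\R^3;Y)$, supported in $B_{2/\eta}$, such that $W=\cP\Theta$ satisfies
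\begin{gather}
|W|^2+|\Delta^2\Theta|\le C\eta^{-22},\qquad\eta\norm W_{L^1}+\norm{\Delta^2\Theta}_{L^1}\le Cm,\label{cell1}\\
|W|+|\Delta^2\Theta|\le C\eta^4|x|^{-2}\quad\text{outside }K_0 .\label{cell2}
\end{gather}
Moreover $|R-\Delta^2\Theta+\cQ(W)|_*\le\phi_1+\phi_2$, where $\phi_1\ge0$ vanishes outside $B_{\eta^{10}}$, $\phi_2\ge0$ vanishes outside $B_{2/\eta}$, and one of the following holds:
\begin{equation}\label{alt}
\text{\rm(a)}\quad\int\phi_1\le m,\ \ \int\phi_2\le C\eta m;\qquad\qquad\text{\rm(b)}\quad\phi_1=0,\ \ \int\phi_2\le(1-c_*+C\eta)m .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{First step: definition of $\Theta$.} Let $\bar R=\int R$, so that $|\bar R|_*\le m\le\eta^4$. We distinguish two cases.
\begin{enumerate}
\item[(a)] If $m\le\eta^{11}$, set $\sigma=\eta^{10}$, $S=\bar R\,[\rho]_\sigma$ and $A=0$.
\item[(b)] If $m>\eta^{11}$, take $M$ from \eqref{cara} and set $\sigma=m/(9\varepsilon_0)$, $S=\frac m9[S_M]_\sigma$ and $A=\bar R-\frac m9M$.
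\end{enumerate}
In both cases $S$ is supported in $B_{1/4}$, $\norm S_{L^1}\le Cm$, and
\begin{equation}\label{Sbounds}
|S|\le Cm\sigma^{-3}\le C\eta^{-22},\qquad|\cT S|\le Cm(\sigma+|x|)^{-2}\le C\eta^{-11}.
\end{equation}
The function $G=R-A\one_{K_0}-S$ vanishes outside $K_0$, has integral zero, and satisfies $\norm G_{L^1}\le Cm$.

Fix a radial $\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$ and $\int|x|^2\zeta=0$. The mean of $|x-y|$ over the sphere $|y|=\varrho<|x|$ is $|x|+\varrho^2/(3|x|)$. Hence $\cG*[\zeta]_{1/\eta}=\cG$ outside $B_{1/\eta}$. Define
$$G'=[\zeta]_{1/\eta}*G,\qquad\Theta=\cG*(G-G') .$$
Then $\Theta$ and $G'$ are supported in $B:=B_{2/\eta}$. Also $\Delta^2\Theta=G-G'$ is bounded, so $\Theta\in W^{4,p}$ for all $1<p<\infty$.

\textbf{Second step: the bounds.} Since $\int G=0$,
\begin{equation}\label{Gprime}
|G'|\le C\norm{\nabla[\zeta]_{1/\eta}}_{L^\infty}\norm G_{L^1}\le C\eta^4m,\qquad\norm{G'}_{L^1}\le C\eta m .
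\end{equation}
Thus $\norm{\Delta^2\Theta}_{L^1}\le Cm$. As $W=\cT(G-G')$, integrating \eqref{kernel} over $B$ gives
\begin{equation}\label{L1B}
\int_B(|W|+|\cT S|)\le Cm/\eta .
\end{equation}
Next, $W+\cT S=\cT(R-A\one_{K_0})-\cT G'$. By \eqref{kernel} and \eqref{Gprime},
\begin{equation}\label{diff}
|W+\cT S|\le C\eta^4(1+|x|)^{-2}+C\eta^3m\le C\eta^4(1+|x|)^{-2}\quad\text{in }B .
\end{equation}
Estimates \eqref{cell1} and \eqref{cell2} follow from \eqref{Sbounds}--\eqref{diff}.

\textbf{Third step: the new error.} It vanishes outside $B$. In $B$ we have
$$R-\Delta^2\Theta+\cQ(W)=A\one_{K_0}+S+\cQ(\cT S)+G'',\qquad G''=G'+\cQ(W)-\cQ(-\cT S).$$
By \eqref{Gprime}--\eqref{diff}, $\int_B|G''|\le C\eta m+C\eta^3m$.

In case (a), take $\phi_1=|S|_*$ and $\phi_2=|\cQ(\cT S)+G''|_*\one_B$. Then $\int\phi_1=|\bar R|_*\le m$, and \eqref{Sbounds} gives $\int|\cQ(\cT S)|\le Cm^2/\sigma\le C\eta m$.

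In case (b), let $\phi_2$ be the gauge of the whole error. By \eqref{cara}, \eqref{scaling} and Lemma \ref{profile},
$$\int\phi_2\le\tfrac89m+\tfrac19(1-9c_*)m+C\eta m=(1-c_*+C\eta)m .$$
This proves \eqref{alt}.
\end{proof}

\section{The auxiliary biharmonic system: $L^p$-theory}\label{sec5}

\subsection{One step of the iteration}

We need a quantity that decreases in both cases of \eqref{alt}. Define the absolute constants $\mu,\theta\in(0,1)$ and the exponent $\kappa$ by
$$\mu^{33}=1-c_*,\qquad\theta=\frac{1+\mu}2,\qquad\eta^\kappa=\mu .$$
Then $\kappa>0$, and $\kappa\to0$ as $\eta\to0$. For $\ell>0$ and a function $\phi\ge0$, let
$$\cJ_\ell(\phi)=\ell^\kappa\sum_K\Big(\int_K\phi\Big)^{1-\kappa},$$
where $K$ runs over the cubes $\ell(j+K_0)$, $j\in\mathbb Z^3$. This functional is monotone and subadditive. A ball of radius $\varrho\ge\ell$ meets at most $64\varrho^3\ell^{-3}$ of these cubes. If $\phi$ vanishes outside such a ball, H\"older's inequality gives
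\begin{equation}\label{Jball}
\cJ_\ell(\phi)\le(64\varrho^3\ell^{-2})^\kappa\Big(\int\phi\Big)^{1-\kappa}.
\end{equation}

\begin{lemma}\label{step}
The following holds for every $\eta$ smaller than an absolute constant. Let $\ell>0$ and $\tilde\ell=\eta^{14}\ell$. Let $U$ be a pair of fields on $\R^3$ and $R$ a compactly supported $Y$-valued field, both measurable, such that
$$|U|\le\eta^2\ell^{-1},\qquad|R|_*\le\eta^4\ell^{-2}.$$
There is $\Theta\in\bigcap_{1<p<\infty}W^{4,p}(\R^3;Y)$, supported within distance $3\ell/\eta$ of the support of $R$, such that $W=\cP\Theta$ and $\widetilde R=R-\Delta^2\Theta+\cQ(U+W)-\cQ(U)$ satisfy
\begin{gather}
|U+W|\le\eta^2\tilde\ell^{-1},\qquad|\widetilde R|_*\le\tfrac12\eta^4\tilde\ell^{-2},\qquad|\Delta^2\Theta|\le\tilde\ell^{-2},\label{step1}\\
\eta\ell^{-1}\norm W_{L^1}+\norm{\Delta^2\Theta}_{L^1}\le C\cJ_\ell(|R|_*),\label{step2}\\
\cJ_{\tilde\ell}(|\widetilde R|_*)\le\theta\,\cJ_\ell(|R|_*).\label{step3}
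\end{gather}
\end{lemma}

\begin{proof}
Replacing $U,R,\Theta$ by $\ell U(\ell\,\cdot)$, $\ell^2R(\ell\,\cdot)$, $\ell^{-2}\Theta(\ell\,\cdot)$, we may assume $\ell=1$. In each cube $K=j+K_0$, apply the translate of Lemma \ref{cell} to $R\one_K$. This gives $m_K,\Theta_K,W_K,\phi_{1,K},\phi_{2,K}$. Let $\Theta=\sum_K\Theta_K$. Only the finitely many cubes with $m_K>0$ contribute, which gives the statement on the support. Since $m_K\le m_K^{1-\kappa}$, \eqref{step2} follows from \eqref{cell1}.

By \eqref{cell2}, at almost every point $x$,
\begin{equation}\label{others}
\sum_{K\not\ni x}\big(|W_K|+|\Delta^2\Theta_K|\big)(x)\le C\eta^4\sum_{0<|j|\le3/\eta}|j|^{-2}\le C\eta^3 .
\end{equation}
With \eqref{cell1}, this yields $|U+W|\le C\eta^{-11}$ and $|\Delta^2\Theta|+|\widetilde R|_*\le C\eta^{-22}$. As $\eta^2\tilde\ell^{-1}=\eta^{-12}$, we get \eqref{step1} for small $\eta$.

Of two distinct cubes, at least one does not contain $x$. Hence \eqref{others} and $|U|\le\eta^2$ give
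$$\Big|\cQ(U+W)-\cQ(U)-\sum_K\cQ(W_K)\Big|_*\le C|U|\sum_K|W_K|+C\sum_{K\ne K'}|W_K||W_{K'}|\le C\eta^2\sum_K|W_K| .$$
We add $C\eta^2|W_K|$ to $\phi_{2,K}$. Its integral is at most $C\eta m_K$, so \eqref{alt} still holds with a larger $C$. Now $|\widetilde R|_*\le\sum_K(\phi_{1,K}+\phi_{2,K})$.

Apply \eqref{Jball} at the scale $\tilde\ell=\eta^{14}$. For $\varrho=\eta^{10}$ the prefactor is $(64\eta^2)^\kappa\le\mu$. For $\varrho=2/\eta$ it is $(512\eta^{-31})^\kappa\le\mu^{-32}$. Therefore
$$\cJ_{\tilde\ell}(\phi_{1,K}+\phi_{2,K})\le m_K^{1-\kappa}\max\Big\{\mu+\mu^{-32}(C\eta)^{1-\kappa},\ \mu^{-32}(1-c_*+C\eta)^{1-\kappa}\Big\}.$$
Both terms in the maximum tend to $\mu<\theta$ as $\eta\to0$. Summing over $K$ gives \eqref{step3}.
\end{proof}

\subsection{Solution in $W_0^{4,p}(\Om)$}

\begin{theorem}\label{aux}
For $1<q<\infty$ and $1\le t<2$ there is $p=p(q,t)\in(1,q)$ with the following property. Let $F\in L^q(\Om;Y)$, let $\cA:L^t(\Om;\R^6)\to L^q(\Om;Y)$ be linear and bounded, and let $\delta>0$. Then there is $\Theta\in W_0^{4,p}(\Om;Y)$ such that $W=\cP\Theta$ belongs to $L^{2p}(\Om)$, $\norm W_{L^t}\le\delta$, and
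\begin{equation}\label{bih}
\Delta^2\Theta=F+\cA W+\cQ(W)\quad\text{a.e. in }\Om .
\end{equation}
If $F$ and all the matrices $\cA(w,0)$ are symmetric, then $\Theta$ can be taken symmetric.
\end{theorem}

\begin{proof}
Let $\nu=\min(1/q',2/t-1)\in(0,1)$. Fix $\eta$ so small that Lemma \ref{step} applies, $\kappa\le\nu/16$ and $\eta^{14\nu/4}\le\theta$. Then fix $p\in(1,q)$ such that
\begin{equation}\label{defp}
\eta^{-28(p-1)}\theta^{1/2}<1 .
\end{equation}
Let $\ell_k=\eta^{14k}\ell_0$, where $\ell_0\in(0,1)$ will be chosen small. In this proof, $C$ may depend on $\Om,q,t,\eta,p,F$ and $\cA$, but not on $k$ or $\ell_0$.

\textbf{First step: the iteration.} Let $\Om_k=\{x\in\Om;\ \dist(x,\Gamma)\ge6\ell_k/\eta\}$. Start from $U_0=0$, $\widetilde R_0=0$ and $F_0=F$. Suppose that $|U_k|\le\eta^2\ell_k^{-1}$, that $|\widetilde R_k|_*\le\frac12\eta^4\ell_k^{-2}$, and that $\widetilde R_k$ is supported in $\Om_k$. Put
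$$O_k=\{x\in\Om_k;\ |F_k(x)|_*\le\tfrac12\eta^4\ell_k^{-2}\},\qquad R_k=\widetilde R_k+F_k\one_{O_k}.$$
Lemma \ref{step}, applied to $U_k$ and $R_k$ at the scale $\ell_k$, gives $\Theta_k$, $W_k=\cP\Theta_k$ and a new error $\widetilde R_{k+1}$, all supported in $\Om_{k+1}$. Set
$$U_{k+1}=U_k+W_k,\qquad F_{k+1}=F_k\one_{\Om\setminus O_k}+\cA W_k .$$
By \eqref{step1} the construction can be continued. By induction,
\begin{equation}\label{invariant}
F+\cA U_k+\cQ(U_k)-\sum_{j<k}\Delta^2\Theta_j=\widetilde R_k+F_k=R_k+F_k\one_{\Om\setminus O_k}.
\end{equation}
Write $y_k=\cJ_{\ell_k}(|R_k|_*)$. Each cube of side $\ell_k$ carries a mass at most $\ell_k$, so $\int|R_k|_*\le y_k$. By \eqref{step1} and \eqref{step2},
\begin{equation}\label{incr}
\norm{W_k}_{L^\infty}^2+\norm{\Delta^2\Theta_k}_{L^\infty}\le C\ell_k^{-2},\qquad\ell_k^{-1}\norm{W_k}_{L^1}+\norm{\Delta^2\Theta_k}_{L^1}\le Cy_k .
\end{equation}

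\textbf{Second step: decay of the error.} We claim that, for $\ell_0$ small,
\begin{equation}\label{decay}
y_k\le\ell_0^{-3\kappa}\theta^{k/2}\qquad\text{for all }k\ge0 .
\end{equation}
By \eqref{Jball}, $y_0\le C\ell_0^{-2\kappa}$, which gives the case $k=0$. Suppose that \eqref{decay} holds up to the index $k$. For $j\le k$, interpolation in \eqref{incr} gives
$$\norm{W_j}_{L^t}\le C\ell_j^{2/t-1}y_j^{1/t}\le C\ell_j^{\nu-3\kappa}\le C\ell_j^{\nu/2}.$$
Hence, for $\ell_0$ small independently of $k$,
\begin{equation}\label{sumW}
\sum_{j\le k}\norm{W_j}_{L^t}\le C\ell_0^{\nu/2}\le\delta,\qquad\norm{F_k}_{L^q}\le\norm F_{L^q}+\sum_{j<k}\norm{\cA W_j}_{L^q}\le\norm F_{L^q}+1 .
\end{equation}
The boundary layer $\Om\setminus\Om_k$ has measure at most $C\ell_k$. With Chebyshev's inequality we get $|\Om\setminus O_k|\le C\ell_k$, and therefore
\begin{equation}\label{Fk}
\norm{F_{k+1}}_{L^1}\le C\ell_k^{1/q'}+C\norm{W_k}_{L^t}\le C\ell_k^{\nu/2}.
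\end{equation}
Now \eqref{step3}, \eqref{Jball} and the choice of $\eta$ give
$$y_{k+1}\le\theta y_k+C\ell_k^{(1-\kappa)\nu/2-2\kappa}\le\theta y_k+C\ell_k^{\nu/4}\le\ell_0^{-3\kappa}\theta^{k/2}\big(\theta+C\ell_0^{\nu/4}\big).$$
The last factor is at most $\theta^{1/2}$ for $\ell_0$ small. This proves \eqref{decay}.

\textbf{Third step: convergence.} By \eqref{incr} and \eqref{decay},
$$\norm{\Delta^2\Theta_k}_{L^p}^p+\norm{W_k}_{L^{2p}}^{2p}\le C\ell_k^{-2(p-1)}y_k\le C\ell_0^{-2(p-1)-3\kappa}\big(\eta^{-28(p-1)}\theta^{1/2}\big)^k .$$
This decays geometrically by \eqref{defp}. Since $\Theta_k$ has compact support in $\Om$, the Calder\'on--Zygmund and Poincar\'e inequalities give $\norm{\Theta_k}_{W^{4,p}}\le C\norm{\Delta^2\Theta_k}_{L^p}$. So $\Theta=\sum_k\Theta_k$ converges in $W_0^{4,p}(\Om)$, and $U_k\to W=\cP\Theta$ in $L^{2p}(\Om)$. By \eqref{sumW}, $\norm W_{L^t}\le\delta$. By \eqref{decay} and \eqref{Fk}, the right-hand side of \eqref{invariant} tends to $0$ in $L^1(\Om)$. This proves \eqref{bih}.

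For the last assertion, replace $Y$ by its subspace of symmetric matrices and $\cM$ by $\{-12E_e;\ |e|=1\}$ throughout Sections \ref{sec4} and \ref{sec5}. The nonnegative combinations of this set fill that subspace, and only the first case of Lemma \ref{algebra} occurs. All pairs then have the form $(w,0)$, so all errors remain symmetric, and the proofs are unchanged.
\end{proof}

\section{The nonlinear MHD system}

\subsection{Weak solution: $L^p$-theory, $3/2<p\le2$}

For $W=(w,d)$, $U=(u,b)$ and $\Phi=(v,\psi)$, we use the trilinear form of \cite{PS},
$$c(W,U,\Phi)=\int_\Om\Big(((\curl w)\times u)\cdot v-((\curl b)\times d)\cdot v+((\curl\psi)\times d)\cdot u\Big).$$
It satisfies $c(W,\Phi,\Phi)=0$, and $c(U,U,\Phi)=\cN(U;\Phi)$ in the present range of $p$. Each term contains exactly one derivative. Hence, for $p_1,p_2,p_3\in(1,3)$, the H\"older and Sobolev inequalities give
\begin{equation}\label{tri}
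|c(W,U,\Phi)|\le C\norm W_{W^{1,p_1}}\norm U_{W^{1,p_2}}\norm\Phi_{W^{1,p_3}}\quad\text{if }\ \tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}\le\tfrac53 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Define $s\in(3/2,p)$ by $\frac2s=\frac23+\frac1p$. We have $W^{1,r}\subset L^p$ and $W^{1,p'}\subset L^{r'}$. Extending $P_0$ to a function in $W^{1,r}(\Om)$ and using Green's formula, we see that $\cL$ is bounded on $X_N^{p'}\times X_N^{p'}$. By Proposition \ref{linear}(i), $\cL(\Phi)=\int_\Om\xi\cdot\curl\Phi$ on $Z^{p'}$, with $\norm\xi_{L^p}\le CD$.

Write $\xi=\xi_0+\xi_1$ and $h=h_0+h_1$, where $\xi_1=\xi\one_{\{|\xi|\le\tau\}}$ and $h_1=h\one_{\{|h|\le\tau\}}$. Given a small $\varepsilon=\varepsilon(\Om,p)>0$, the choice $\tau=C_\varepsilon(1+D)^{p/(p-s)}$ ensures that
$$\norm{\xi_0}_{L^s}+\norm{h_0}_{L^s}\le C\tau^{1-p/s}D^{p/s}\le\varepsilon .$$

\textbf{First step: the small rough part.} Use Proposition \ref{linear}(i) and \eqref{tri} with exponents $(s,s,s')$. For $\varepsilon$ small, the contraction principle gives $U_0\in(\cH(h_0,0),0)+Z^s$ such that $\norm{U_0}_{W^{1,s}}\le C\varepsilon$ and
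\begin{equation}\label{U0}
a(U_0,\Phi)+c(U_0,U_0,\Phi)=\int_\Om\xi_0\cdot\curl\Phi\qquad\text{for all }\Phi\in Z^{s'}.
\end{equation}

\textbf{Second step: the large regular part.} Let $U_*=(\cH(h_1,\beta),\cH(0,\gamma))\in H^1(\Om)$. We seek $U_1=U_*+W$, with $W\in Z^2$, such that
\begin{equation}\label{U1}
a(U_1,\Phi)+c(U_0+U_1,U_1,\Phi)+c(U_1,U_0,\Phi)-\int_\Om\xi_1\cdot\curl\Phi=0\qquad\text{for all }\Phi\in Z^2 .
\end{equation}
All terms are defined, by \eqref{tri} with the exponents $3/2,2,2$. For $\Phi=W$ the cubic term vanishes, and the quadratic part of the left-hand side is
$$a(W,W)+c(W,U_*,W)+c(W,U_0,W).$$
The magnetic component of $U_*$ is curl free, so it does not appear in $c(W,U_*,W)$. Hence
$$|c(W,U_*,W)|\le C(\Om)\norm{\cH(h_1,\beta)}_{L^3}\,a(W,W)\le C(\Om)\,\delta_0\,a(W,W).$$
Also $|c(W,U_0,W)|\le C\varepsilon\,a(W,W)$. For $\delta_0$ and $\varepsilon$ small, the left-hand side of \eqref{U1} with $\Phi=W$ is thus at least
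$$\tfrac12a(W,W)-C(1+\tau+D)^2\norm W_{H^1}.$$
Brouwer's theorem gives Galerkin approximations bounded in $H^1(\Om)$ by $C(1+\tau+D)^2$. Since $H^1(\Om)$ embeds compactly in $L^4(\Om)$, a weak limit solves \eqref{U1}.

\textbf{Third step: regularity.} Adding \eqref{U0} and \eqref{U1}, we see that $U=U_0+U_1$ satisfies \eqref{constr} and $a(U,\cdot)=\cL-c(U,U,\cdot)$ on $Z^{s'}$. By \eqref{tri} with exponents $(s,s,p')$, the right-hand side belongs to $(Z^{p'})'$. Apply Proposition \ref{linear}(i) to $U-(\cH(h,\beta),\cH(0,\gamma))$, using existence in $Z^p$ and uniqueness in $Z^s$. We find that $U\in W^{1,p}(\Om)$, that \eqref{VF} holds, and that
$$\norm U_{W^{1,p}}\le C\big(D+\norm U_{W^{1,s}}^2\big).$$
Lemma \ref{reduce} and its proof give $(P,\alpha)$ with $\norm P_{L^p}+|\alpha|\le C(1+D+\norm U_{W^{1,p}}^2)$.

\textbf{Fourth step: the pressure.} Represent $f$ by $(f_1,f_2)\in L^r\times L^p$, and let
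$$f_3=f_1-(\curl u)\times u+(\curl b)\times b\in L^r(\Om).$$
Set $\alpha_0=0$. Let $\pi\in W^{1,r}(\Om)$ solve $\Delta\pi=\dv f_3$, with $\pi=P_0+\alpha_i-h$ on each $\Gamma_i$. For $\varphi\in W^{2,p'}(\Om)\cap W_0^{1,p'}(\Om)$, taking $v=\nabla\varphi$ in \eqref{weak1} gives
$$\int_\Om(P-h)\Delta\varphi=-\int_\Om f_3\cdot\nabla\varphi+\int_\Gamma\pi\,\partial_n\varphi=\int_\Om\pi\,\Delta\varphi .$$
As $\Delta\varphi$ is arbitrary in $L^{p'}(\Om)$, we get $P=h+\pi$. This gives the boundary values of $P$ and completes the proof of \eqref{estA}.
\end{proof}

\subsection{Strong solution: $L^r$-theory, $1<r\le6/5$}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $u,b\in W^{1,p}(\Om)\subset L^3(\Om)$, the terms $(\curl u)\times u$, $(\curl b)\times b$ and $\curl(u\times b)$ belong to $L^r(\Om)$. So does $\nabla(P-h)$. By the equations, $\curl\curl u$ and $\curl\curl b$ are then in $L^r(\Om)$. The fields $\curl u$ and $\curl b$ are solenoidal, and their normal traces vanish because $u\times n=b\times n=0$. The two statements of Proposition \ref{linear}(iii) give first $\curl u,\curl b\in W^{1,r}(\Om)$, and then $u,b\in W^{2,r}(\Om)$.
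\end{proof}

\subsection{Existence result for arbitrary data}

For a pair $U_*\in H^1(\Om)$, put
$$\cA_*W=\cQ(U_*+W)-\cQ(U_*)-\cQ(W).$$
This operator is linear. Since $U_*\in L^6(\Om)$, it is bounded from $L^{3/2}(\Om)$ to $L^{6/5}(\Om;Y)$.

\begin{proof}[Proof of Theorem \ref{thmC}]
The hypotheses are preserved when $q$ or $s$ decreases, so we may assume $q\le6/5$ and $s\le3$. Let $t=s'\in[3/2,2)$, and let $p=p(q,t)$ be given by Theorem \ref{aux}. Let $U_*=(u_*,b_*)$. With the operator $\cR$ of Lemma \ref{repr}, define, for $W=(w,d)$,
$$F=\cR\big(\cL-a(U_*,\cdot)-\cN(U_*;\cdot)\big),\qquad\cA W=\cA_*W+\cR\Big(\Phi\mapsto\int_\Om h\,w\cdot v\Big).$$
Since $Z^{q'}\subset C(\overline\Om)$ and $\norm{hw}_{L^1}\le\norm h_{L^s}\norm w_{L^t}$, we have $F\in L^q(\Om;Y)$, and $\cA$ is bounded from $L^t$ to $L^q$.

Let $\Theta$ and $W$ be given by Theorem \ref{aux}, and set $U=U_*+W$. The pair $W$ is solenoidal and belongs to $W_0^{1,p}(\Om)\cap L^{2p}(\Om)$. Hence $U$ has the same trace as $U_*$ and satisfies \eqref{integr} and \eqref{constr}. For $\Phi\in Z^{p'}\subset Z^{q'}$, formula \eqref{NQ}, Lemma \ref{potential} and \eqref{bih} give
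\begin{align*}
a(U,\Phi)+\cN(U;\Phi)&=a(U_*,\Phi)+\cN(U_*;\Phi)+\frac12\int_\Om\big(\Delta^2\Theta-\cA W-\cQ(W)\big):\cE\Phi\\
&=a(U_*,\Phi)+\cN(U_*;\Phi)+\frac12\int_\Om F:\cE\Phi=\cL(\Phi).
\end{align*}
By Lemma \ref{reduce} we obtain a weak solution, and $\norm W_{L^1}$ is as small as we wish. If $g=0$ and $b_*=0$, then $F$ and $\cA(w,0)$ are symmetric, so we can take $b=0$.

Finally, one admissible choice of $U_*$ is $(\cH(h,\beta),\cH(0,\gamma))$, and we may add to it any solenoidal pair in $C_c^\infty(\Om)$. The set of solutions is therefore unbounded in $L^1(\Om)$, and in particular infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $p$ be the exponent of Theorem \ref{aux} for $q=6/5$ and $t=3/2$. Given a solenoidal pair $U_*\in H^1(\Om)$, apply that theorem with $F=\cQ(U_*)-\cE U_*$ and $\cA=\cA_*$. Then $U=U_*+W$ satisfies
$$\Delta^2\Theta+\cE U_*=\cQ(U).$$
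Let $\Phi\in C^\infty(\overline\Om)$ be solenoidal. If $U_*$ or $\Phi$ has compact support in $\Om$, integration by parts gives $a(U_*,\Phi)=\frac12\int_\Om\cE U_*:\cE\Phi$. By Lemma \ref{potential},
\begin{equation}\label{unforced}
a(U,\Phi)=\frac12\int_\Om\cQ(U):\cE\Phi=\int_\Om\big((u\otimes u-b\otimes b):\nabla v+(u\times b)\cdot\curl\psi\big).
\end{equation}
This is the weak form of the unforced equations. If $b_*=0$ we can take $b=0$.

For (i), let $\Om$ be a ball and $U_*\in C_c^\infty(\Om)$. Then $U\in W_0^{1,p}(\Om)$, and \eqref{unforced} holds for all solenoidal $\Phi\in C^\infty(\R^3)$. So the extension of $U$ by zero is a solution in $\R^3$. For $\delta$ small, each nonzero component of $U_*$ gives a nonzero component of $U$.

For (ii), take $U_*=(u_*,0)$, where $u_*\in H^1(\Om)$ is a solenoidal extension of $u_\Gamma$, and use \eqref{unforced} with $\Phi\in C_c^\infty(\Om)$.
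\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ARB} C. Amrouche and M. \'A. Rodr\'iguez-Bellido, \emph{Stationary Stokes, Oseen and Navier--Stokes equations with singular data}, Arch. Ration. Mech. Anal. 199 (2011), 597--651.
\bibitem{AS} C. Amrouche and N. Seloula, \emph{$L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions}, Math. Models Methods Appl. Sci. 23 (2013), 37--92.
\bibitem{Bat} G. K. Batchelor, \emph{The stress system in a suspension of force-free particles}, J. Fluid Mech. 41 (1970), 545--570.
\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019), 101--144.
\bibitem{CH} A. Cheskidov and H. Hou, \emph{On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations}, arXiv:2603.03666.
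\bibitem{CL} A. Cheskidov and X. Luo, \emph{Stationary and discontinuous weak solutions of the Navier--Stokes equations}, arXiv:1901.07485.
\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.
\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{Kim} H. Kim, \emph{Existence and regularity of very weak solutions of the stationary Navier--Stokes equations}, Arch. Ration. Mech. Anal. 193 (2009), 117--152.
\bibitem{Luo} X. Luo, \emph{Stationary solutions and nonuniqueness of weak solutions for the Navier--Stokes equations in high dimensions}, Arch. Ration. Mech. Anal. 233 (2019), 701--747.
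\bibitem{MP} E. Maru\v si\'c-Paloka, \emph{Solvability of the Navier--Stokes system with $L^2$ boundary data}, Appl. Math. Optim. 41 (2000), 365--375.
\bibitem{NW} Q.-H. Nguyen and Z. Wang, \emph{Flexibility for the three-dimensional Navier--Stokes equations via moving Hill vortices}, arXiv:2608.20068.
\bibitem{PP} T. V. Phan and N. C. Phuc, \emph{Stationary Navier--Stokes equations with critically singular external forces: existence and stability results}, arXiv:1111.2787.
\bibitem{PS} J. Poirier and N. Seloula, \emph{Regularity results for a model in magnetohydrodynamics with imposed pressure}, arXiv:2301.04737; announced in C. R. Math. 358 (2020), 1033--1043.
\bibitem{QZ} P. Qu and M. Zhang, \emph{Non-uniqueness of weak solutions to the 3-D stationary MHD equations in Besov space with negative regularity index}, arXiv:2606.16141.
\bibitem{Zhao} X. Zhao, \emph{Compactly supported finite-energy stationary solutions of the three-dimensional Navier--Stokes equations}, arXiv:2608.17383.
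\end{thebibliography}

\end{document}
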